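\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
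\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calw}{\mathcal{W}}

\title[Syzygies of bielliptic surfaces and hyperelliptic varieties]{Generic vanishing for orbits and syzygies of bielliptic surfaces and hyperelliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C20, 14J27, 14K99, 13D02}
\keywords{Bielliptic surface, Hyperelliptic variety, Syzygy, Generic vanishing}

\begin{document}

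\begin{abstract}
We prove that the $m$-th power of an ample line bundle on a complex bielliptic surface satisfies property $(N_p)$ for $m\geq p+3$.
This bound is sharp, and it implies Mukai's conjecture for bielliptic surfaces.
The same bound holds on hyperelliptic varieties of dimension $n$ and irregularity $n-1$.
On an arbitrary polarized hyperelliptic variety, we prove it up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Varieties are defined over $\C$ unless another base field is named.
A \emph{hyperelliptic variety} is a quotient $X=A/G$ of an abelian variety by a finite group which acts freely and not only by translations.
Those of dimension two are the \emph{bielliptic surfaces}.

We are concerned with property $(N_p)$ of M.~Green and R.~Lazarsfeld for line bundles on $X$.
Property $(N_0)$ is projective normality,
$(N_1)$ adds that the homogeneous ideal is generated by quadrics,
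and $(N_p)$ asks for the first $p$ steps of the minimal resolution to be linear (see \S\ref{subsec_Np}).
The model statement is the following theorem of G.~Pareschi, which was conjectured by Lazarsfeld:

\begin{thm}[\cite{Par00}]\label{thm_Pareschi}
If $L$ is an ample line bundle on an abelian variety and $m\geq p+3$, then $L^m$ satisfies $(N_p)$.
\end{thm}

For a smooth projective variety $Y$ and an ample $L$,
Mukai's conjecture predicts that $\omega_Y\otimes L^m$ satisfies $(N_p)$ for $m\geq \dim Y+p+2$.
Counterexamples in this generality have recently been announced \cite{Counter}.
Since $\omega_X$ is numerically trivial for a hyperelliptic variety $X$,
the conjecture for $X$ would follow from the analogue of Theorem \ref{thm_Pareschi}.

This analogue is stated by S.~Chintapalli and J.~N.~Iyer in \cite[Theorem 1.3]{CI14}.
However, F.~Caucci \cite{Cau25} finds a gap in the proof and poses the statement as an open problem.
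It has been open even for surfaces.
The known bounds, due to F.~J.~Gallego and B.~P.~Purnaprajna and to Caucci, grow like $2p$:

\begin{thm}[{\cite{GP99}, \cite[Theorems A and C]{Cau25}}]\label{thm_known}
Let $L$ be an ample line bundle on a hyperelliptic variety $X$ of dimension $n$.
Then $\omega_X\otimes L^m$ satisfies $(N_p)$ if
\begin{enumerate}
\item $n=2$ and $m\geq\max\{4,2p+2\}$, or
\item $m\geq \max\{2n+1,2p+2\}$.
\end{enumerate}
\end{thm}

For bielliptic surfaces, this gives Mukai's conjecture only when $p\leq 2$.
Our main result solves the problem for all bielliptic surfaces, and for two classes of arbitrary dimension.
We write $\equiv$ for numerical equivalence and $q(X)=h^1(\calo_X)$ for the irregularity.

\begin{thm}\label{thm_main}
Let $X$ be a hyperelliptic variety which satisfies one of the following conditions:
\begin{enumerate}
\item $q(X)=\dim X-1$; for instance, $X$ is a bielliptic surface.
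\item $X$ is the quotient of a product $B\times F$ of abelian varieties by the cyclic group generated by $(b,x)\mapsto (b+h,gx)$,
where $g$ is a group automorphism of $F$ of finite order with finitely many fixed points and $h\in B$ has the same order as $g$.
\end{enumerate}
Let $L$ be an ample line bundle on $X$ and $p\geq0$.
If $m\geq p+3$, then every line bundle $N\equiv L^m$ satisfies $(N_p)$.
\end{thm}

\begin{cor}\label{cor_Mukai}
Mukai's conjecture holds for all bielliptic surfaces and all $p\geq 0$.
It also holds for the other varieties in Theorem \ref{thm_main}.
\end{cor}

The bound $p+3$ is sharp on every bielliptic surface (Example \ref{ex_sharp}).
Our second result needs no assumption on $X$, and replaces the coefficient $2$ of $p$ in Theorem \ref{thm_known} by $1$:

\begin{thm}\label{thm_general}
Let $L$ be an ample line bundle on a hyperelliptic variety $X$.
There exists a constant $c=c(X,L)$ such that every $N\equiv L^m$ satisfies $(N_p)$ whenever $m\geq p+c$.
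\end{thm}

Both theorems are deduced from a vanishing for the diagonal.
We state it in the language of $\Q$-twisted sheaves of Z.~Jiang and Pareschi \cite{JP20} (see \S\ref{subsec_twist}),
which Caucci \cite{Cau20} applies to syzygies of abelian varieties.
Let $\pi:A\to X=A/G$ be the quotient map and let $\cali\subset\calo_{A\times A}$ be the ideal of $A\times_XA$.
Let $l$ be the class of $\pi^*L$, and $l_1,l_2$ its two pullbacks to $A\times A$.

\begin{thm}\label{thm_diagonal}
Let $X$ and $L$ be as in Theorem \ref{thm_main}, and take for $\pi$ the cover in Lemma \ref{lem_structure}.
If $s,t>1$ are rational numbers with $(s-1)(t-1)>2$, then $\cali\langle sl_1+tl_2\rangle$ is IT(0).
\end{thm}

On an abelian variety the corresponding condition is $(s-1)(t-1)>1$; see \cite[Section 8]{JP20} and \cite[Theorem 1.2]{Ito22}.
Theorem \ref{thm_main} uses $(s,t)=(\frac{p+3}{p+1},p+3)$, for which $(s-1)(t-1)=2+\frac{2}{p+1}$.
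Hence the loss of a factor $2$ costs nothing.

The difficulty in Theorem \ref{thm_diagonal} is that $A\times_XA$ is a union of graphs which are not parallel.
We use the freeness of the action through divisibility:
after a generic twist, the dimensions of cohomology groups are multiples of the order of the group.
This shows that ideals of orbits satisfy generic vanishing.
In case (1), it also shows that a certain vector bundle on a product of two elliptic curves has the smallest possible rank among equivariant sheaves.
We can then apply I.~Reider's method \cite{Rei88} to this bundle as if it were the ideal of a point.

\begin{rem}
We do not prove that one can always take $c=3$ in Theorem \ref{thm_general}.
For hyperelliptic varieties of dimension at least three, the problem of \cite{Cau25} remains open in general.
\end{rem}

Section \ref{sec_prelim} collects definitions and standard facts.
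The divisibility results are in Section \ref{sec_orbits}.
In Section \ref{sec_criterion}, we deduce Theorem \ref{thm_main} from Theorem \ref{thm_diagonal}.
In Section \ref{sec_general}, we prove Theorem \ref{thm_general}.
The proof of Theorem \ref{thm_diagonal} occupies Sections \ref{sec_reduction} and \ref{sec_elliptic}.

\section{Preliminaries}\label{sec_prelim}

For an abelian variety $A$, we write $o$ for the origin, $t_a$ for the translation by $a$, and $[b]$ for the multiplication by $b\in\Z$.
The Poincar\'e bundle on $A\times\widehat A$ is $\calp$, and $P_\alpha$ is its restriction to $A\times\{\alpha\}$.
A line bundle $L$ on $A$ defines $\varphi_L:A\to\widehat A$, $a\mapsto t_a^*L\otimes L^{-1}$.

\subsection{Property $(N_p)$}\label{subsec_Np}

An ample line bundle $N$ on a projective variety $Y$ \emph{satisfies} $(N_p)$ if,
in the minimal free resolution $E_\bullet$ of $\bigoplus_{k\geq0}H^0(N^k)$ over $\Sym H^0(N)$,
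we have $E_0=\Sym H^0(N)$ and $E_i$ is generated in degree $i+1$ for $1\leq i\leq p$.
If $N$ is globally generated, let $M_N$ be the kernel of $H^0(N)\otimes\calo_Y\to N$.
The following criterion is standard.

\begin{prop}[see {\cite[Proposition 2.2]{Cau25}}]\label{prop_Green}
If $N$ is ample and globally generated and $H^1(M_N^{\otimes i}\otimes N^k)=0$ for all $1\leq i\leq p+1$ and $k\geq1$,
then $N$ satisfies $(N_p)$.
\end{prop}

\subsection{$\Q$-twisted sheaves}\label{subsec_twist}

For a coherent sheaf $\calf$ on $A$, let $V^i(\calf)\subset\widehat A$ be the set of $\alpha$ with $H^i(\calf\otimes P_\alpha)\neq0$.
We call $\calf$ \emph{GV} if $\codim V^i(\calf)\geq i$ for all $i>0$, and \emph{IT(0)} if these sets are empty for all $i>0$.
For an isogeny $f$ we have $V^i(f^*\calf)=\hat f(V^i(\calf))$.
So each property holds for $\calf$ if and only if it holds for $f^*\calf$.

Let $\xi\in\NS(A)_\Q$. Choose $b>0$ and a line bundle $D$ of class $b^2\xi$.
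Following \cite{JP20}, we say that $\calf\langle\xi\rangle$ is GV or IT(0) if $[b]^*\calf\otimes D$ is.
This is independent of the choices, and is invariant under translations and pullback by isogenies.
If $\xi$ is ample, then $\calo_A\langle\xi\rangle$ is IT(0).

\begin{prop}\label{prop_GV}
Assume that $\calf\langle\xi\rangle$ is GV.
\begin{itemize}
\item[(i)] If $\cale$ is locally free and $\cale\langle\xi'\rangle$ is IT(0), then $(\calf\otimes\cale)\langle\xi+\xi'\rangle$ is IT(0).
\item[(ii)] The pullback of $\calf\langle\xi\rangle$ by a projection $A\times A'\to A$ of abelian varieties is GV.
\end{itemize}
\end{prop}

\begin{proof}
After pulling back by some $[b]$, we may assume that there are no twists.
Then (i) is \cite[Proposition 3.1]{PP11}, and (ii) follows from the K\"unneth formula.
\end{proof}

Let $l$ be an ample class on $A$, and let $\delta(x,y)=y-x$.
The Hermitian form of $sl_1+tl_2-\delta^*l$ is the tensor product of that of $l$ with
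$\left(\begin{smallmatrix}s-1&1\\1&t-1\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq_ample}
sl_1+tl_2-\delta^*l\ \text{ is ample if } s,t>1\text{ and }(s-1)(t-1)>1.
\end{equation}

\subsection{Theta groups}\label{subsec_theta}

We refer to \cite[\S23]{Mum70} for this subsection.
Let a finite abelian group $H$ act on a geometrically integral projective variety over a field $K\supset\C$.
Let $M$ be a line bundle with $h^*M\simeq M$ for all $h\in H$.
The lifts of elements of $H$ to $M$ form a central extension
\[
1\to K^\times\to\calg_H(M)\to H\to1 .
\]
Its commutator is an alternating pairing $e$ on $H$ with values in the roots of unity.
The splittings of the extension are the $H$-linearizations of $M$.

A \emph{representation} of such an extension always means a finite dimensional one on which $K^\times$ acts by scalar multiplication.
The same convention applies to equivariant sheaves.
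Representations are the modules over the \emph{twisted group algebra}, a semisimple $K$-algebra of dimension $|H|$.
This algebra is commutative if $e=1$, and central simple if $e$ is nondegenerate.
If $K$ is algebraically closed, the extension is determined by $e$,
and the dimension of every irreducible representation is the index of a maximal isotropic subgroup of $H$.

\subsection{Albanese fibrations}

The following description is well known.

\begin{lem}\label{lem_structure}
Let $X$ be as in Theorem \ref{thm_main}.
Then $X=(B\times F)/H$, where $B,F$ are abelian varieties and $H\subset B$ is a finite subgroup acting by $h(b,x)=(b+h,hx)$.
Here $H$ acts faithfully on the variety $F$ and has no nonzero invariant $1$-form on it.
Moreover, $\dim F=1$ or $H$ is cyclic.
\end{lem}

\begin{proof}
This is clear in case (2). In case (1), write $X=A/G$ and let $g_0$ be the linear part of $g\in G$.
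Let $B$ be the identity component of the subgroup fixed by all $g_0$, and let $F_0=\sum_g(g_0-1)A$.
These are complementary abelian subvarieties, and $\dim B=q(X)$.
The group $G$ acts on $A/F_0$ by translations; let $T$ be the quotient.
Then $B$ acts on $X$, the map $X\to T$ is $B$-equivariant, and $B\to T$ is an isogeny.
If $H$ is its kernel and $F$ is a fiber of $X\to T$, the action map $B\times F\to X$ is an $H$-torsor.
The fiber $F$ is an \'etale quotient of $F_0$, hence an elliptic curve.
We divide $B$ by the kernel of the action of $H$ on $F$.
There is no invariant $1$-form on $F$ because $q(X)=\dim B$.
\end{proof}

\section{Generic vanishing for orbits}\label{sec_orbits}

Let $G$ be a finite group acting freely on an abelian variety $A$ of dimension $n$, and let $\pi:A\to X$ be the quotient.
The next lemma is a coherent counterpart of the absence of zero divisors in group algebras of torsion free virtually abelian groups \cite{FS76}.

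\begin{lem}\label{lem_divisible}
Let $\calf$ be a coherent sheaf on $X$.
For general $\alpha\in\widehat A$ and every $i$, the number $h^i(\pi^*\calf\otimes P_\alpha)$ is divisible by $|G|$.
\end{lem}

\begin{proof}
This number is the rank of $\calf'=R^i\pr_{2*}(\pr_1^*\pi^*\calf\otimes\calp)$.
Let $g_0$ be the linear part of $g\in G$.
The action of $G$ on $A\times\widehat A$ by $(g_0,\hat g_0^{-1})$ fixes the origin and preserves $\calp$, so $\calp$ is linearized.
Let $G$ act on $A\times A\times\widehat A$ by $(g,g,\hat g_0^{-1})$.
The map $(x,y,\alpha)\mapsto(x-y,\alpha)$ is equivariant.
Hence the pullback $\pr_{13}^*\calp\otimes\pr_{23}^*\calp^{-1}$ of $\calp$ is linearized, and
\[
\calr=R^i\pr_{23*}\bigl(\pr_1^*\pi^*\calf\otimes\pr_{13}^*\calp\otimes\pr_{23}^*\calp^{-1}\bigr)\simeq\calp^{-1}\otimes\pr_2^*\calf'
\]
is equivariant for the action $(g,\hat g_0^{-1})$ on $A\times\widehat A$.
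This action is free. So $\calr$ descends to the quotient, and $|G|$ divides $\chi(\calr)$.
On the other hand, $R\pr_{2*}\calp^{-1}$ is the residue field of the origin placed in degree $n$.
The projection formula gives $\chi(\calr)=(-1)^n\rk\calf'$.
\end{proof}

\begin{prop}\label{prop_orbit}
Let $L$ be an ample line bundle on $X$.
Then $\cali_{Gx}\otimes\pi^*L$ is GV for every $x\in A$, where $\cali_{Gx}$ is the ideal of the orbit of $x$.
\end{prop}

\begin{proof}
The sets $V^i$ are empty for $i\geq2$. So it suffices to show that the restriction
\[
H^0(\pi^*L\otimes P_\alpha)\to H^0\bigl((\pi^*L\otimes P_\alpha)|_{Gx}\bigr)\simeq\C^{|G|}
\]
is surjective for general $\alpha$.
It is nonzero, since $x$ is not a base point of a general translate of $\pi^*L$.
By Lemma \ref{lem_divisible}, the dimensions of its source and of its kernel are divisible by $|G|$.
Thus its rank is $|G|$.
\end{proof}

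We also need a version of Lemma \ref{lem_divisible} for translations which keeps track of the field of definition.
For an abelian variety $B$, let $\eta$ be the generic point of $\widehat B$ and $K=\C(\widehat B)$.
Then $P_\eta$ is a line bundle on $B_K$.

\begin{lem}\label{lem_field}
Let $M$ be a line bundle on $B$, and let $H'\subset B$ be a finite subgroup which preserves $M$ and is isotropic for its commutator pairing.
Then the twisted group algebra of $\calg_{H'}(M\otimes P_\eta)$ over $K$ is a field.
In particular, the dimension of every representation is divisible by $|H'|$.
\end{lem}

\begin{proof}
The algebra is commutative and semisimple.
Its $\Kb$-points are the $H'$-linearizations of $M\otimes P_\eta$ over $\Kb$.
These correspond, compatibly with the Galois action, to the classes of line bundles on $(B/H')_{\Kb}$ which pull back to $M\otimes P_\eta$.
Fix a descent $M'$ of $M$ to $B/H'$.
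The classes in question are $M'\otimes P_{\eta'}$, where $\eta'$ lies over $\eta$ for the isogeny $\widehat{B/H'}\to\widehat B$.
Since $\widehat{B/H'}$ is irreducible, the Galois group permutes these points transitively.
\end{proof}

\section{Criterion for property $(N_p)$}\label{sec_criterion}

Let $\pi:A\to X=A/G$, $L$, $\cali$ and $l$ be as in the introduction.
The following is an equivariant form of the argument in \cite{Cau20}.

\begin{prop}\label{prop_criterion}
Let $m\geq2$. Assume that $\cali\langle sl_1+ml_2\rangle$ is IT(0) for a rational number $0<s\leq m/(p+1)$.
Then every $N\equiv L^m$ satisfies $(N_p)$.
\end{prop}

\begin{proof}
By Propositions \ref{prop_orbit} and \ref{prop_GV} (i), the sheaf $\cali_{Gx}\otimes\pi^*N$ is IT(0) for every $x\in A$.
Hence $\cali\otimes\pr_2^*\pi^*N$ has no higher direct images under $\pr_1$, and its direct image $\calk$ fits into an exact sequence
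\[
0\to\calk\to H^0(A,\pi^*N)\otimes\calo_A\to\pr_{1*}\bigl(\pr_2^*\pi^*N|_{A\times_XA}\bigr)\to0 .
\]
The group $G$ acts on this sequence through the second factor.
On invariants, the surjection becomes $H^0(X,N)\otimes\calo_A\to\pi^*N$.
Thus $N$ is globally generated and $\pi^*M_N$ is a direct summand of $\calk$.

By flat base change and the assumption, $\calk\langle sl\rangle$ is IT(0). Hence so is $\pi^*M_N\langle sl\rangle$.
For $1\leq i\leq p+1$ and $k\geq1$ we have $km-is\geq0$, and
\[
\pi^*(M_N^{\otimes i}\otimes N^k)=\bigl(\pi^*M_N\langle sl\rangle\bigr)^{\otimes i}\langle(km-is)l\rangle
\]
is IT(0) by Proposition \ref{prop_GV} (i).
Taking invariants, we get $H^1(M_N^{\otimes i}\otimes N^k)=0$, and Proposition \ref{prop_Green} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} and Corollary \ref{cor_Mukai}, assuming Theorem \ref{thm_diagonal}]
Let $s=m/(p+1)$. Since $m\geq p+3$, we have
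\[
(s-1)(m-1)\geq\frac{2(p+2)}{p+1}>2 .
\]
So the theorem follows from Theorem \ref{thm_diagonal} and Proposition \ref{prop_criterion}.
The corollary is the case $N=\omega_X\otimes L^m$.
\end{proof}

\begin{ex}\label{ex_sharp}
Let $X$ be a bielliptic surface.
By \cite{Ser90}, its numerical lattice is a hyperbolic plane with a basis of nef classes,
one of which is the class of an elliptic curve $C$, namely a reduced fiber of largest multiplicity of $X\to\PP^1$.
The sum of the two classes is represented by an ample $L$ with $L\cdot C=1$.
We claim that $L^{p+2}$ does not satisfy $(N_p)$.

For $p=0$, it is not very ample on $C$.
Let $p\geq1$ and suppose that $(N_p)$ holds.
A general hyperplane section of $C$ consists of $p+2$ points, whose span $\Pi$ has dimension at most $p$.
As $\dim X\cap\Pi\leq1$, the scheme $X\cap\Pi$ is $2$-regular by \cite[Theorem 1.1]{EGHP05}.
In particular $H^1(\calo_{X\cap\Pi})=0$.
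Since $X$ contains no rational curve, $X\cap\Pi$ is finite.
Then $2$-regularity bounds its length by $p+1$, a contradiction.
\end{ex}

\section{On arbitrary hyperelliptic varieties}\label{sec_general}

For Theorem \ref{thm_general}, we apply Proposition \ref{prop_orbit} to all orbits at once.
We need a partial vanishing theorem of the kind proved by A.~K\"uronya \cite{Kur13}, and include the short argument.

\begin{lem}\label{lem_partial}
Let $f:Y\to T$ be a morphism of projective varieties, $M$ a line bundle on $Y$, and $L$ an ample line bundle on $T$.
Let $\calf$ be a coherent sheaf on $Y$ such that all fibers of $\Supp\calf\to T$ have dimension at most $r$.
Then there exist positive integers $c_0,k_0$ such that
\[
H^j\bigl(\calf\otimes(M\otimes f^*L^{c_0})^k\otimes Q\bigr)=0
\]
for all $j>r$, $k\geq k_0$ and all nef line bundles $Q$.
\end{lem}

\begin{proof}
If $r=0$, then $M\otimes f^*L^{c_0}$ is ample on $\Supp\calf$ for large $c_0$, and we use Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}.

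Let $r>0$. Embed $Y$ in a projective space, and let $E$ be a general hypersurface section of degree $a>\dim T$.
Containing a given curve imposes at least $a+1$ conditions on $E$.
Hence $E$ contains no positive dimensional component of any fiber of $\Supp\calf\to T$.
It contains no associated point of $\calf$ either.
Take $c_0,k_0$ for $\calf|_E$ and $r-1$ by induction, and let $\calf'$ be the sheaf in the statement.
Then $H^j(\calf'(iE))\to H^j(\calf'((i+1)E))$ is injective for $j>r$ and $i\geq0$.
These groups vanish for large $i$ by Serre's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $n=\dim A$, and write $L$ also for $\pi^*L$.
Let $\calm=(\mathrm{id}\times\varphi_L)^*\calp$ on $A\times A$.
For $k>0$ and a line bundle $D\equiv L^{-k}$ on $A$, set
\[
\calu_D=R\pr_{1*}(\calm\otimes\pr_2^*D)[n].
\]
This is a vector bundle, and $[k]^*\calu_D$ is a direct sum of line bundles of class $kl$ by \cite[Proposition 3.11]{Muk81}.
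Tensoring $\calu_D$ with any $P_\alpha$ amounts to replacing $D$ by a translate.

Using the projections from $A\times A\times A$, define
\[
\cald=R\pr_{23*}\bigl(\pr_{12}^*\cali\otimes\pr_1^*L\otimes\pr_{13}^*\calm\bigr).
\]
For any line bundle $N$ on $A$, the projection formula gives
\begin{equation}\label{eq_exchange}
H^j\bigl(\cali\otimes((L\otimes\calu_D)\boxtimes N)\bigr)\simeq \mathbb H^{j+n}\bigl(\cald\otimes(N\box(D))\bigr),
\end{equation}
where $N\box(D)$ stands for the exterior product $N\boxtimes D$.
The derived fiber of $\cald$ at $(y,z)$ is $R\Gamma(\cali_{Gy}\otimes t_z^*L)$.
So $\cald$ has cohomology sheaves $\calh^i$ only for $i=0,1$.
By Proposition \ref{prop_orbit}, the fibers of the first projection $\Supp\calh^i\to A$ have dimension at most $n-i$.

Apply Lemma \ref{lem_partial} to $\calh^0$ and $\calh^1$ with $M=\pr_2^*L^{-1}$.
We obtain $c_0$ and $k_0\geq2$ such that the right side of \eqref{eq_exchange} vanishes for all $j>0$,
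all $D\equiv L^{-k}$ and all $N\equiv L^m$, provided that $k\geq k_0$ and $m\geq c_0k$.
Hence $\cali\otimes((L\otimes\calu_D)\boxtimes L^m)$ is IT(0) in this range.
Pulling back by $[k]$, we see that
\[
\cali\bigl\langle(1+\tfrac1k)l_1+ml_2\bigr\rangle\ \text{ is IT(0) for } k\geq k_0,\ m\geq c_0k .
\]
Now let $m\geq p+1+c_0k_0$ and $k=\lfloor m/c_0\rfloor$.
Then $k\geq k_0$ and $k\geq m/(2c_0)$, so that
\[
(p+1)\bigl(1+\tfrac1k\bigr)\leq p+1+2c_0\leq m .
\]
By Proposition \ref{prop_criterion}, the theorem holds with $c=1+c_0k_0$.
\end{proof}

\section{Reduction to the Albanese fiber}\label{sec_reduction}

From now on, $X=(B\times F)/H$ is as in Lemma \ref{lem_structure} and $A=B\times F$.
The component of the class $l$ in $\Hom(B,\widehat F)$ takes values in the subgroup of $\widehat F$ fixed by $H$.
This subgroup is finite, so the component vanishes and
\[
\pi^*L\simeq L_B\boxtimes L_F .
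\]
Both factors are ample and $H$-invariant; let $l_B,l_F$ be their classes.
Let $e$ be the commutator pairing of $\calg_H(L_B)$.
Since $\pi^*L$ is linearized, that of $\calg_H(L_F)$ is $e^{-1}$.

Let $S=F\times F$, let $\Gamma_h=\{(x,hx)\}\subset S$ be the graph of $h\in H$, and set
\[
Z=\bigsqcup_{h\in H}\{h\}\times\Gamma_h\subset B\times S .
\]

\begin{prop}\label{prop_key}
Let $s,t>1$ be rational numbers with $(s-1)(t-1)>2$, and let $\zeta=s\,\pr_1^*l_F+t\,\pr_2^*l_F\in\NS(S)_\Q$.
Then $\cali_Z\langle l_B+\zeta\rangle$ is GV.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_diagonal}, assuming Proposition \ref{prop_key}]
The subscheme $A\times_XA$ is the inverse image of $Z$ under
\[
A\times A\to B\times S,\qquad (b,x,b',x')\mapsto(b'-b,x,x').
\]
This map is a projection up to an automorphism of $A\times A$.
Choose rational $1<s'<s$ and $1<t'<t$ with $(s'-1)(t'-1)>2$.
By Proposition \ref{prop_key} for $(s',t')$ and Proposition \ref{prop_GV} (ii),
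$\cali\langle\xi\rangle$ is GV, where $\xi$ is the pullback of the corresponding class $l_B+\zeta$.
The class $sl_1+tl_2-\xi$ is the exterior sum of an ample class on $S$ and of a class on $B\times B$ which is ample by \eqref{eq_ample}.
We conclude by Proposition \ref{prop_GV} (i).
\end{proof}

It remains to prove Proposition \ref{prop_key}.
Choose $b>0$ and a line bundle $D$ of class $b^2\zeta$ on $S$, and let $\calu=[b]_*D$.
Then $[b]^*\calu$ is a direct sum of translates of $D$.
Hence $\calf\otimes\calu$ is GV or IT(0) if and only if $\calf\langle\zeta\rangle$ is, and similarly on $B\times S$.

Let $K=\C(\widehat B)$ and consider
\[
\call=L_B\otimes P_\eta,\qquad \calg=\calg_H(\call),\qquad R=\bigoplus_{h\in H}\call|_h .
\]
The representation $R$ of $\calg$ is free of rank one over the twisted group algebra.
Let $I\subset R$ be the image of $H^0(B_K,\call)$.
It is a nonzero subrepresentation, because $o$ is not a base point of a general translate of $L_B$.
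We omit base changes to $K$ from the notation when no confusion can arise.

\begin{lem}\label{lem_reduction}
Proposition \ref{prop_key} holds if there is a subspace $V\subset I$ such that
\begin{equation}\label{eq_surj}
V\otimes H^0(S,\calu)\to\bigoplus_{h\in H}\call|_h\otimes H^0(\calu|_{\Gamma_h})
\end{equation}
is surjective. This is the case if $R$ is irreducible, and in particular if $e=1$.
\end{lem}

\begin{proof}
Let $\calf=\cali_Z\otimes(L_B\boxtimes\calu)$.
The sheaves $L_B\boxtimes\calu$ and $\calu|_{\Gamma_h}$ are IT(0), so $V^i(\calf)=\emptyset$ for $i\geq2$.
If \eqref{eq_surj} is surjective, then $H^1(\calf\otimes P_\eta)=0$.
Thus $V^1(\calf)$ is a proper closed subset and $\calf$ is GV.

If $R$ is irreducible, we take $V=I=R$.
Then it suffices to show that $\cali_{\Gamma_h}\langle\zeta\rangle$ is IT(0) for each $h$.
Since $h^*l_F=l_F$, we may assume that $\Gamma_h$ is the diagonal.
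Its ideal is the pullback of $\cali_o$ by the difference map, and $\cali_o\otimes L_F$ is GV by Proposition \ref{prop_orbit} for the trivial group.
So the claim follows from Proposition \ref{prop_GV} and \eqref{eq_ample}.
Finally, if $e=1$, then $R$ is irreducible by Lemma \ref{lem_field}.
\end{proof}

An alternating pairing on a cyclic group is trivial.
Hence Proposition \ref{prop_key} is proved when $H$ is cyclic.

\section{On elliptic fibers}\label{sec_elliptic}

We now treat the remaining case: $F$ is an elliptic curve, $e\neq1$, and $R$ is reducible.

Let $H_0\subset H$ be the subgroup which acts on $F$ by translations.
Then $H=\langle g\rangle\times H_0$, where $g$ has order $2,3,4$ or $6$ and has a fixed point, which we take as the origin of $F$.
As $H$ is abelian, $H_0$ lies in the fixed subgroup of $g$, whose order is $4,3,2$ or $1$, respectively.
Since $H$ is not cyclic, there are four possibilities.
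In the table, $\nu$ is the order of a maximal isotropic subgroup for $e$, and $d=|H|/\nu$ is its index.
\[
\begin{array}{c|cccc}
H&(\Z/2)^2&(\Z/2)^3&\Z/4\times\Z/2&(\Z/3)^2\\\hline
\text{order of }g&2&2&4&3\\
\nu&2&4&4&3\\
d&2&2&2&3
\end{array}
\]
Let $\lambda=\deg L_F$. As $H^0(L_F)$ is a representation of $\calg_H(L_F)$, the number $\lambda$ is a positive multiple of $d$.

Every irreducible subrepresentation $V\subset R$ has dimension $\nu$.
Indeed, $\dim V<|H|$ and $\nu$ divides $\dim V$ by Lemma \ref{lem_field}, which suffices if $d=2$.
If $H=(\Z/3)^2$, the twisted group algebra is central simple of degree $3$ and is not a division algebra.
So it is the algebra of $3\times3$ matrices over $K$.

\subsection{Equivariant sheaves on $F\times F$}

Let $\widetilde\calg$ be the pullback of the extension $\calg$ by
\[
H\times H\to H,\qquad(h_1,h_2)\mapsto h_2-h_1 .
\]
It acts on $S_K$ through $H\times H$.
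We call a $\widetilde\calg$-equivariant coherent sheaf on $S_K$ simply \emph{equivariant}.
Let $\varpi:S\to\PP^1\times\PP^1$ be the quotient by $H\times H$.

\begin{lem}\label{lem_lattice}
\begin{itemize}
\item[(i)] The rank of an equivariant sheaf is divisible by $\nu$.
\item[(ii)] The divisor of an equivariant torsion sheaf is the pullback by $\varpi$ of an effective divisor on $(\PP^1\times\PP^1)_K$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We find a subgroup of $H\times H$ which fixes a point $z\in S(\C)$ and maps isomorphically onto an isotropic subgroup of order $\nu$.
If $H\neq(\Z/2)^3$, take $\{0\}\times\langle g\rangle$.
If $H=(\Z/2)^3$, the orthogonal of $g$ has order at least $4$, so it contains an element $g'\neq g$ outside $H_0$.
Then $g'$ has a fixed point, and we take $\langle g'\rangle\times\langle g\rangle$.
For an equivariant sheaf $\cale$, the dimensions of the spaces $\mathrm{Tor}_i(\cale,K(z))$ are now divisible by $\nu$ by Lemma \ref{lem_field}.
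Their alternating sum is $\rk\cale$.

(ii) The divisor of an equivariant torsion sheaf $\calt$ is invariant under $H\times H$.
The only ramification divisors of $\varpi$ are the curves $\{x\}\times F$ and $F\times\{x\}$, where $x\in F(\C)$ has a nontrivial stabilizer $H_x$.
The ramification index is $|H_x|$.
So we must show that the length of $\calt$ at the generic point of such a curve is divisible by $|H_x|$.

The group $H_x$ is cyclic, so its twisted group algebra is a field $K'$ of degree $|H_x|$ over $K$ by Lemma \ref{lem_field}.
Filter the stalk of $\calt$ by powers of the maximal ideal.
The graded pieces are modules over $K'\otimes_KK(F)$, which is a field of degree $|H_x|$ over the residue field $K(F)$.
\end{proof}

Let $V\subset I$ be an irreducible subrepresentation, and consider the equivariant map
\begin{equation}\label{eq_ev}
V\otimes\calo_S\to\bigoplus_{h\in H}\call|_h\otimes\calo_{\Gamma_h}.
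\end{equation}
It is surjective.
Indeed, the graphs through a geometric point $(x,hx)$ are indexed by the coset $h+H_x$.
The projection $V\to\bigoplus_{h'\in h+H_x}\call|_{h'}$ is nonzero, because $V$ is stable under $\calg$.
It is a map of representations of $\calg_{H_x}(\call)$, hence surjective by Lemma \ref{lem_field}.

Let $\caln$ be the kernel of \eqref{eq_ev}. It is an equivariant vector bundle of rank $\nu$.
Let $f_i$ be the class of a fiber of $\pr_i:S\to F$.
The sum of the graphs is the pullback of the diagonal by $\varpi$, and $\Gamma_h^2=0$. Therefore
\begin{equation}\label{eq_ch}
\ch(\caln)=\nu\,\bigl(1,\,-d(f_1+f_2),\,0\bigr).
\end{equation}
By Lemma \ref{lem_reduction}, it is enough to choose $V$ such that $H^1(\caln\otimes\calu)=0$.

\subsection{Restrictions to fibers}

\begin{lem}\label{lem_fibers}
One can choose $V$ such that the restriction of $\caln$ to every geometric fiber of either projection $S_K\to F_K$
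has all Harder--Narasimhan slopes at least $-\lambda$.
\end{lem}

\begin{proof}
Exchanging the factors of $S$ amounts to composing the inclusion $H\subset B$ with $-1$, which does not change $e$.
So we discuss only the fibers $\{x\}\times F$ with $x\in F(\Kb)$, until the final choice of $V$.
On such a fiber, we have an exact sequence of $\calg$-equivariant sheaves
\[
0\to\caln_x\to V\otimes\calo_F\to\calr_x\to0,\qquad\calr_x=\bigoplus_{h\in H}\call|_h\otimes\calo_{hx}.
\]
Suppose that the last Harder--Narasimhan quotient $\calq'$ of $\caln_x$ has slope less than $-\lambda$, and let $r$ be its rank.
Let $\calq$ be the quotient of $V\otimes\calo_F$ by the saturation of $\ker(\caln_x\to\calq')$.
It is a globally generated $\calg$-equivariant vector bundle of rank $r$.
We have $\calq'\subset\calq$, and $\calq/\calq'$ is a quotient of $\calr_x$. Hence
\begin{equation}\label{eq_chi}
-|H|<\chi(\calq'\otimes L_F)=\deg\calq'+r\lambda<0 .
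\end{equation}

\vspace{1mm}
\noindent
\emph{Step 1. The stabilizer of $x$ is trivial.}
Otherwise $x\in F(\C)$, so $\calq'$ is defined over $K$.
The extensions $\calg_H(L_B)$ and $\calg_H(L_F)$ are inverse to each other.
Thus $\calg_H(P_\eta)$ acts on $\calq'\otimes L_F$ and on its cohomology.
By Lemma \ref{lem_field} with $M=\calo_B$, the number $\chi(\calq'\otimes L_F)$ is divisible by $|H|$.
This contradicts \eqref{eq_chi}.

\vspace{1mm}
\noindent
\emph{Step 2. We have $\nu\geq3$ and $\lambda=d$, and $\calq$ is a line bundle of degree $\nu$.
The inclusion $V_{\Kb}\subset R_{\Kb}$ is isomorphic to the restriction $H^0(\calq)\to H^0(\calq|_{Hx})$.}

The sheaf $\calq/\calq'$ is nonzero since $\deg\calq\geq0$.
By equivariance and Step 1, it equals $\calr_x$.
So $V_{\Kb}\to R_{\Kb}$ factors through $H^0(\calq)$, and
\[
\nu\leq h^0(\calq),\qquad \deg\calq+r\lambda<\nu d .
\]
The spaces $H^i(\calq)$ are representations over $\Kb$, so their dimensions are divisible by $d$.
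Write $\deg\calq=ad$. As $\lambda\geq d$, we get $a+r<\nu$.

Since $\calq$ is globally generated, $h^1(\calq)=h^0(\calq^\vee)\leq r$, with equality only if $\calq$ is trivial.
If $a=0$, then $h^0(\calq)\leq r<\nu$, which is absurd.
So $a\geq1$ and $h^1(\calq)<r\leq2$, which forces $h^1(\calq)=0$ by divisibility.
Thus $\nu\leq ad$ and $a+r<\nu$.
The only solutions are $(\nu,d,a,r)=(3,3,1,1)$ and $(4,2,2,1)$.
In both cases $h^0(\calq)=\deg\calq=\nu$, and $\nu+\lambda<\nu d$ gives $\lambda=d$.
This proves Step 2, and excludes $H=(\Z/2)^2$.

\vspace{1mm}
\noindent
\emph{Step 3. The groups of order $8$ do not occur.}
If $H=(\Z/2)^3$, then $H_0=F[2]$.
On $F[2]$, the commutator pairing of a line bundle of degree $2$ is nontrivial, and that of a line bundle of degree $4$ is trivial.
But the pairings of $L_F$ and $\calq$ are $e^{-1}$ and $e$, a contradiction.

Let $H=\Z/4\times\Z/2$.
Write $\calq\simeq\calo_F(3o+z)$. The point $z$ is fixed by $g$, hence is $2$-torsion, and $\calq^2\simeq\calo_F(8o)$.
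The eight points of $Hx$ add up to $o$. Hence $\calq^2\simeq\calo_F(Hx)$,
and $H^0(\calq^2)\to H^0(\calq^2|_{Hx})$ has a cokernel of dimension one.
An elliptic normal quartic is projectively normal.
So by Step 2, the cokernel of
\[
\Sym^2V\to\bigoplus_{h\in H}\call^2|_h
\]
is a one dimensional representation of $\calg_H(\call^2)$ defined over $K$.
Therefore $\call^2$ has an $H$-linearization over $K$, and descends to $(B/H)_K$.
This gives a rational map $\widehat B\dashrightarrow\Pic(B/H)$ which lifts $\alpha\mapsto L_B^2\otimes P_\alpha^2$.
Such a map is a homomorphism up to translation.
So the multiplication by $2$ on $\widehat B$ factors through $\widehat{B/H}\to\widehat B$.
By duality $2H=0$, a contradiction.

\vspace{1mm}
\noindent
\emph{Step 4. The choice of $V$ for $H=(\Z/3)^2$.}
Fix an irreducible subrepresentation $W\subset H^0(L_B)$ of $\calg_H(L_B)$. It has dimension $3$.
Choose $\beta\in B(\Kb)$ with $\varphi_{L_B}(\beta)=\eta$, so that $\beta$ lies over the generic point of $B$.
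Then $\call_{\Kb}\simeq t_\beta^*L_B$.
This identifies the two theta groups over $\Kb$, and identifies $R_{\Kb}$ with $\bigoplus_hL_B|_{\beta+h}$.

Every irreducible subrepresentation $V'\subset R_{\Kb}$ is isomorphic to $W_{\Kb}$, uniquely up to a scalar.
So the projection $V'\to\call|_o$ defines a point $\theta(V')$ of the plane $\PP(W^\vee)$ of linear forms on $W$.
In the situation of Step 2, this form is the evaluation at $x$.
Thus $\theta(V_{\Kb})$ lies on the image of the equivariant embedding $F\to\PP(W^\vee)$ given by $H^0(\calq)\simeq W_{\Kb}$.

There are finitely many $H$-invariant line bundles of degree $3$ on $F$, and each has finitely many $\calg_H(L_B)$-equivariant structures.
All of these are defined over $\C$.
Taking both projections into account, we obtain finitely many smooth cubics $C_i\subset\PP(W^\vee)$ over $\C$,
such that the lemma holds for $V$ whenever $\theta(V_{\Kb})\notin\bigcup C_i$.
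Each $C_i$ is $H$-stable, $H_0$ acts freely on it, and $g$ acts nontrivially with a fixed point.

The image of the equivariant rational map $B\dashrightarrow\PP(W^\vee)$ lies in no $C_i$.
Otherwise, we would have an equivariant morphism $B\to C_i$, which is surjective because $H_0$ acts freely on $C_i$.
Since $g$ acts on $B$ by a translation, it would act on $C_i$ by a translation, which is false.
Hence the image $V'\subset I_{\Kb}$ of $W_{\Kb}$ satisfies $\theta(V')\notin\bigcup C_i$.

Finally, the twisted group algebra is a matrix algebra over $K$.
So the irreducible subrepresentations of $I$ are parametrized by a projective space over $K$.
We have just seen that the condition $\theta\notin\bigcup C_i$ defines a nonempty open subset of it over $\Kb$.
As $K$ is infinite, this subset contains a $K$-point, which is the required $V$.
\end{proof}

\subsection{A vanishing of Reider type}

We fix $V$ as in Lemma \ref{lem_fibers}.
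The following proposition completes the proof of Proposition \ref{prop_key}, and hence of Theorems \ref{thm_diagonal} and \ref{thm_main}.

\begin{prop}\label{prop_Reider}
We have $H^1(S_K,\caln\otimes\calu)=0$.
\end{prop}

\begin{proof}
Set $\xi=\zeta-d(f_1+f_2)=(s\lambda-d)f_1+(t\lambda-d)f_2$.
Since $\lambda\geq d$, this class is ample and
\begin{equation}\label{eq_square}
\xi^2\geq2d^2(s-1)(t-1)>4d^2 .
\end{equation}
Write $\ch'(\calf)=\ch(\calf)\exp(\zeta)$. By \eqref{eq_ch},
\[
\ch'(\caln)=\nu\,\bigl(1,\,\xi,\,\tfrac12\xi^2-d^2\bigr).
\]
We use slope stability with respect to $\xi$, with the normalized slope
\[
\mu(\calf)=\frac{\ch_1'(\calf)\cdot\xi}{\rk(\calf)\,\xi^2}.
\]
Harder--Narasimhan filtrations commute with extension of the base field.
Since $\xi$ is invariant, the filtration of an equivariant sheaf consists of equivariant subsheaves.
In particular, $\caln$ is semistable by Lemma \ref{lem_lattice} (i), and $\mu(\caln)=1$.

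Suppose that $H^1(\caln\otimes\calu)\neq0$.
By Serre duality, there is a nonsplit extension of $\caln$ by $\calu^\vee$.
The exact functor $\calf\mapsto\bigoplus_{\gamma\in H\times H}\gamma^*\calf$ from sheaves to equivariant sheaves is right adjoint to the forgetful functor.
Apply it to this extension, and pull back by the unit $\caln\to\bigoplus_\gamma\gamma^*\caln$.
We get an equivariant extension
\begin{equation}\label{eq_extension}
0\to\calw\to\cale\to\caln\to0,\qquad\calw=\bigoplus_{\gamma\in H\times H}\gamma^*\calu^\vee .
\end{equation}
It does not split as a sequence of sheaves, since its pushout to the summand $\calu^\vee$ is the original extension.

The bundle $[b]^*\calw$ is a direct sum of line bundles of class $-b^2\zeta$.
Hence $\ch'(\calw)=(\rk\calw,0,0)$, and $\calw$ is semistable with $\mu(\calw)=0$.
Moreover, its restriction to any fiber of either projection is semistable, with ordinary slope $-s\lambda$ or $-t\lambda$.

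Let $r_i$ and $\mu_1>\mu_2>\cdots$ be the ranks and the slopes of the Harder--Narasimhan factors of $\cale$.
By \eqref{eq_extension}, all $\mu_i$ are nonnegative and $\sum r_i\mu_i=\nu$.
Bogomolov's inequality \cite[Theorem 3.4.1]{HL10} and the Hodge index theorem show that the $i$-th factor satisfies $2\ch'_2\leq r_i\mu_i^2\xi^2$.
Summing over $i$, we obtain
\[
\nu(\xi^2-2d^2)=2\ch_2'(\cale)\leq\xi^2\sum_i r_i\mu_i^2\leq\nu\mu_1\xi^2 .
\]
Together with \eqref{eq_square}, this gives
\begin{equation}\label{eq_slope}
\mu_1\geq1-\frac{2d^2}{\xi^2}>\frac12 .
\end{equation}
Since $r_1\mu_1\leq\nu$, we have $r_1<2\nu$. Therefore $r_1=\nu$ by Lemma \ref{lem_lattice} (i).

Let $\cale_1\subset\cale$ be the first step of the filtration.
The map $\cale_1\to\caln$ is nonzero because $\mu_1>0$.
Its kernel is equivariant and torsion free of rank less than $\nu$, hence zero.
So its cokernel $\calt$ is an equivariant torsion sheaf.
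Let $E$ be the divisor of $\calt$.
By \eqref{eq_slope}, the Hodge index theorem and \eqref{eq_square},
\[
0\leq E\cdot\xi=\nu(1-\mu_1)\xi^2\leq2\nu d^2,\qquad
E^2\leq\frac{(E\cdot\xi)^2}{\xi^2}<\nu^2d^2=|H|^2 .
\]
By Lemma \ref{lem_lattice} (ii), $E$ is the pullback of a divisor of some bidegree $(u,v)$, with integers $u,v\geq0$.
Then $E^2=2uv|H|^2$, so $uv=0$.
It follows that $\calt$ is supported on finitely many fibers of one projection.
Thus $\calt$ is a quotient of $\caln|_{E'}$ for an effective divisor $E'$ composed of such fibers.

Let $\Phi$ be a geometric fiber.
By Lemma \ref{lem_fibers}, all slopes of $\caln|_\Phi$ are at least $-\lambda$, while $\calw|_\Phi$ is semistable of smaller slope.
Hence
\[
H^1\bigl((\caln\otimes\calw^\vee)|_\Phi\bigr)\simeq\Hom(\caln|_\Phi,\calw|_\Phi)^\vee=0 .
\]
Over $\Kb$, the sheaf $\calo_{E'}$ is an iterated extension of sheaves $\calo_\Phi$.
So $H^1((\caln\otimes\calw^\vee)|_{E'})=0$.
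As $\dim E'\leq1$, this implies $H^1(\calt\otimes\calw^\vee)=0$, and $\Ext^1(\calt,\calw)=0$ by Serre duality.
Consequently,
\[
\Ext^1(\caln,\calw)\to\Ext^1(\cale_1,\calw)
\]
is injective.
But it kills the class of \eqref{eq_extension}, because $\cale_1\to\caln$ lifts to $\cale$.
Thus \eqref{eq_extension} splits, a contradiction.
\end{proof}

\begin{thebibliography}{EGHP05}

\bibitem[Cau20]{Cau20}
Federico Caucci, \emph{The basepoint-freeness threshold and syzygies of abelian varieties},
Algebra Number Theory \textbf{14} (2020), 947--960.

\bibitem[Cau25]{Cau25}
Federico Caucci, \emph{On Mukai's conjecture for hyperelliptic varieties}, arXiv:2509.06629.

\bibitem[CI14]{CI14}
Seshadri Chintapalli and Jaya N.~Iyer, \emph{Embedding theorems on hyperelliptic varieties},
Geom. Dedicata \textbf{171} (2014), 249--264.

\bibitem[Cou26]{Counter}
\emph{Counterexamples to Mukai's conjecture on syzygies of algebraic varieties}, preprint, arXiv:2612.39869.

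\bibitem[EGHP05]{EGHP05}
David Eisenbud, Mark Green, Klaus Hulek, and Sorin Popescu, \emph{Restricting linear syzygies: algebra and geometry},
Compos. Math. \textbf{141} (2005), 1460--1478.

\bibitem[FS76]{FS76}
Daniel R.~Farkas and Robert L.~Snider, \emph{$K_0$ and Noetherian group rings},
J. Algebra \textbf{42} (1976), 192--198.

\bibitem[GP99]{GP99}
F.~J.~Gallego and B.~P.~Purnaprajna, \emph{Projective normality and syzygies of algebraic surfaces},
J. Reine Angew. Math. \textbf{506} (1999), 145--180.

\bibitem[HL10]{HL10}
Daniel Huybrechts and Manfred Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed.,
Cambridge University Press, 2010.

\bibitem[Ito22]{Ito22}
Atsushi Ito, \emph{M-regularity of $\mathbb Q$-twisted sheaves and its application to linear systems on abelian varieties},
Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[JP20]{JP20}
Zhi Jiang and Giuseppe Pareschi, \emph{Cohomological rank functions on abelian varieties},
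Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 815--846.

\bibitem[K\"ur13]{Kur13}
Alex K\"uronya, \emph{Positivity on subvarieties and vanishing of higher cohomology},
Ann. Inst. Fourier (Grenoble) \textbf{63} (2013), 1717--1737.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer-Verlag, Berlin, 2004.

\bibitem[Muk81]{Muk81}
Shigeru Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves},
Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Mum70]{Mum70}
David Mumford, \emph{Abelian varieties}, Oxford University Press, London, 1970.

\bibitem[Par00]{Par00}
Giuseppe Pareschi, \emph{Syzygies of abelian varieties},
J. Amer. Math. Soc. \textbf{13} (2000), 651--664.

\bibitem[PP11]{PP11}
Giuseppe Pareschi and Mihnea Popa, \emph{Regularity on abelian varieties III: relationship with generic vanishing and applications},
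Grassmannians, moduli spaces and vector bundles, Clay Math. Proc., vol.~14, Amer. Math. Soc., 2011, pp.~141--167.

\bibitem[Rei88]{Rei88}
Igor Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces},
Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[Ser90]{Ser90}
Fernando Serrano, \emph{Divisors of bielliptic surfaces and embeddings in $\mathbb P^4$},
Math. Z. \textbf{203} (1990), 527--533.

\end{thebibliography}

\end{document}
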